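\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\M}{\overline{M}}
\newcommand{\SM}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
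\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Weakly proper moduli stacks of canonical rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize every log canonical model of $\M_g$, including the canonical model, as the good moduli space of a weakly proper algebraic stack. The objects are graded rings carrying finitely many of the natural operations on the canonical ring of a curve. They form a single $\Theta$-reductive and $\mathsf{S}$-complete stack of finite type, in which canonically polarized curves with isolated complete intersection singularities are open and dense. The log minimal model program is the variation of $\Theta$-stability on this stack. We also show that objects other than curves cannot be avoided: the stable curves that survive in the canonical model of $\M_{23}$ do not extend to a flat polarized family over any stack having that model as its good moduli space.
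\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The log minimal model program for $\M_g$, begun by Hassett \cite{Has} and Keel, concerns the varieties
\[
\M_g(\alpha)=\Proj\bigoplus_{m\ge0}H^0\bigl(\SM_g,\lfloor m(K_{\SM_g}+\alpha\delta)\rfloor\bigr),\qquad \alpha\in\QQ\cap[0,1].
\]
For $g\ge22$ they lead from $\M_g$ to its canonical model, and the problem is to describe each of them as a moduli space. In arbitrary genus, Hassett and Hyeon solved it for $\alpha>7/10-\epsilon$ by GIT \cite{HH1,HH2}. Alper, Smyth and van der Wyck \cite{ASW} introduced weakly proper stacks in order to go further. Their approach was completed with Fedorchuk for $\alpha>2/3-\epsilon$ \cite{AFSW,AFS2,AFS3}. The whole program is known for $g\le4$ (see \cite{ADLW}), while the third flip in general genus is posed as a problem in \cite{AHL}.

The expected answer is the modularity principle of \cite{AFS1}: each $\M_g(\alpha)$ should be the good moduli space of a stack of Gorenstein curves. Alper and Halpern-Leistner \cite{AHL}, and Tasin and Viviani \cite[Question 1.1]{TV}, ask whether this stack is the $\Theta$-semistable locus of $K+\alpha\delta$ in one ambient stack, independent of $\alpha$. Tasin and Viviani prove this for $\alpha>9/11$, using reduced Gorenstein curves, and they note that other ambient stacks could be considered.

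In this paper we construct an ambient stack for which the answer is affirmative throughout the program. We also show that no stack of polarized curves can serve this purpose in every genus.

Let $\cU_g$ be the stack of connected, reduced, local complete intersection curves of genus $g$ with ample dualizing sheaf. Let $E_k=\pi_*\omega^{k}$ be the pluricanonical bundles, and fix a large integer $N$. An \emph{operation} is a global tensor on $\SM_g$ in the bundles $E_1,\dots,E_N$ and their duals. Examples are the multiplications $E_i\otimes E_j\to E_{i+j}$ and Mumford's isomorphisms between the determinants of the $E_k$. For a finite set $\fS$ of operations containing the multiplications, an \emph{$\fS$-ring} is a graded vector space $R_1\oplus\dots\oplus R_N$ with tensors of the same types, subject to the identities that hold for stable curves (Definition~\ref{D:ring}). We write $\cR_g$ for the stack of $\fS$-rings. An $\fS$-ring is \emph{$\alpha$-semistable} if every filtration compatible with its operations satisfies
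\begin{equation}\label{E:stability}
(2-\alpha)\,w_2\ \ge\ 13(1-\alpha)\,w_1,
\end{equation}
where $w_k$ is the total weight of $R_k$. This is $\Theta$-semistability with respect to $K+\alpha\delta$.

Our main result is the following; its four parts are Propositions~\ref{P:embedding}, \ref{P:gms}, \ref{P:walls} and~\ref{P:comparison}.

\begin{theorem}\label{T:main}
Let $g\ge4$ and $\alpha_0\in\QQ\cap[0,1)$, with $\alpha_0>0$ if $g<22$. For every sufficiently large finite set $\fS$, the following hold for all rational $\alpha\in[\alpha_0,1]$.
\begin{enumerate}
\item $\cR_g$ is a $\Theta$-reductive and $\mathsf{S}$-complete algebraic stack of finite type. It contains $\cU_g$ as a dense open substack.
\item The $\alpha$-semistable $\fS$-rings form a weakly proper open substack $\cR_g(\alpha)$, with good moduli space
\[
\phi_\alpha\colon\cR_g(\alpha)\longrightarrow\M_g(\alpha).
\]
\item $\cR_g(\alpha)$ changes at only finitely many critical values. At a critical value $\alpha_c$ there are open immersions
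\[
\cR_g(\alpha_c+\epsilon)\hookrightarrow\cR_g(\alpha_c)\hookleftarrow\cR_g(\alpha_c-\epsilon),
\]
given locally on $\M_g(\alpha_c)$ by variation of GIT with respect to $\delta$.
\item The fiber $\phi_\alpha^{-1}(y)$ lies in $\cU_g$ if and only if $\cU_g\cap\cR_g(\alpha)\to\M_g(\alpha)$ is a good moduli space over a neighborhood of $y$. If $K+\alpha\delta$ is big, this holds for all $y$ outside a closed subset of codimension at least two. For $\alpha>2/3-\epsilon$ it holds for all $y$, and $\cR_g(\alpha)$ is the stack of $\alpha$-stable curves of \cite{AFSW}.
\end{enumerate}
\end{theorem}

By (4), the new objects occur exactly where the curves of $\cU_g$ do not suffice. One might hope to use worse curves there, possibly non-reduced or non-Gorenstein, or to decorate curves with extra data. Our second result, proved in Section~\ref{S:closed}, excludes this.

\begin{theorem}\label{T:nogo}
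Suppose that $4\le g\le23$ and that $g+1$ is composite. Put $\alpha=\frac{23-g}{6g+18}$, and let $\SM_g^{\,\circ}\subset\SM_g$ be the complement of the stable base locus of $K+\alpha\delta$. Suppose that the natural morphism to $\M_g(\alpha)$ factors as
\[
\SM_g^{\,\circ}\xrightarrow{\ j\ }\cX\xrightarrow{\ \phi\ }\M_g(\alpha),
\]
where $\cX$ is an algebraic stack of finite type with affine stabilizers and $\phi$ is a good moduli space. Then the universal curve is not the pullback under $j$ of a flat proper family over $\cX$ with a relatively ample line bundle.
\end{theorem}

For $g=23$ we have $\alpha=0$, so this applies to the canonical model of $\M_{23}$.

\medskip
\noindent\textbf{Remark.} Theorem~\ref{T:main} is an existence theorem, and it falls short of the explicit descriptions in \cite{HH2,AFSW}. The notion of an operation makes no reference to $\alpha$. However, the proof that finitely many operations suffice uses the finite generation theorem of \cite{BCHM}, and it places generators of the log canonical rings among them. We obtain neither an explicit set $\fS$ nor the list of critical values. Corollary~\ref{C:criterion} is a consequence in which the unknown operations do not appear.

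\medskip
The construction is a non-abelian version of Hu and Keel's description of Mori chambers by torus quotients \cite{HK}. Their torus is replaced by the structure group of the pluricanonical bundles, which is what retains the curves and their automorphisms. We also use King's criterion \cite{King}, and the presentation of a stack as a quotient of a quasi-affine scheme as in \cite{Tot}. Behrend and Noohi \cite{BN} have applied King's stability to truncated graded algebras with multiplication as the only operation.

\subsection*{An example in genus one}
The mechanism is already visible on $\SM_{1,1}$. The frame bundle of the Hodge line bundle is $\mathbb{A}^2\smallsetminus\{0\}$, with the modular forms of weights $4$ and $6$ as coordinates. Regard these two forms as operations. A line $R_1$ with arbitrary elements of $R_1^{\otimes4}$ and $R_1^{\otimes6}$ is a point of $[\mathbb{A}^2/\GG_m]$. The one new object is the cuspidal cubic, and we recover the weakly proper stack $\SM_{1,1}(A_2)$ of \cite{ASW}. In higher genus the frame bundle is again quasi-affine, and $\cR_g$ is obtained by adding its missing points.

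\subsection*{Roadmap}
In Section~\ref{S:curves} we prove that the pluricanonical frame bundle of $\cU_g$ is quasi-affine. In Section~\ref{S:rings} we define $\fS$-rings and their stability. Section~\ref{S:gms} identifies the good moduli spaces, and Section~\ref{S:vgit} describes the wall-crossings. Section~\ref{S:comparison} compares $\cR_g(\alpha)$ with stacks of curves. In Section~\ref{S:closed} we prove Theorem~\ref{T:nogo} by studying the closed point to which the hyperplane sections of a K3 surface specialize.

\subsection*{Conventions}
We work over $\CC$ and assume $g\ge4$. Good moduli spaces are those of \cite{Alp}, and weak properness is defined in \cite[Definition 2.1]{ASW}. We put $\lambda_k=\det E_k$ and $L_\alpha=K_{\SM_g}+\alpha\delta$. The formulas of \cite{Mum,HM} give
\begin{equation}\label{E:classes}
\delta=13\lambda_1-\lambda_2,\qquad
L_\alpha=(2-\alpha)\lambda_2-13(1-\alpha)\lambda_1,\qquad
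\lambda_k=\lambda_1+\tbinom k2(\lambda_2-\lambda_1).
\end{equation}
A \emph{form of level $\alpha$} is a section of $mL_\alpha$, where $m>0$ and $m\alpha\in\ZZ$. A function or section used as a subscript denotes its non-vanishing locus.

\section{Canonical rings of curves}\label{S:curves}

\begin{lemma}\label{L:U}
The stack $\cU_g$ is smooth, irreducible and of finite type. The complement of $\SM_g$ in $\cU_g$ has codimension at least two.
\end{lemma}

\begin{proof}
The stack of connected reduced Gorenstein curves of genus $g$ with ample dualizing sheaf is of finite type \cite[\S2.2]{TV}, and $\cU_g$ is open in it. The deformation space of a reduced curve is smooth over the product of the deformation spaces of its singularities. An isolated complete intersection singularity has a smooth miniversal base and a smooth general fiber. Its discriminant is an irreducible hypersurface, whose general point corresponds to a fiber with a single ordinary double point \cite[Chapters 4 and 6]{Loo}. Hence $\cU_g$ is smooth, $\mathcal{M}_g$ is dense in it, and the curves that are not nodal have codimension at least two.
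\end{proof}

For $C\in\cU_g$ we have $h^0(\cO_C)=1$, $h^0(\omega_C)=g$ and $h^0(\omega_C^k)=(2k-1)(g-1)$ for $k\ge2$. So $E_k=\pi_*\omega^k$ is a vector bundle on $\cU_g$ whose formation commutes with base change. Call its rank $r_k$. By Lemma~\ref{L:U}, a vector bundle on $\cU_g$ has the same sections over $\SM_g$ as over $\cU_g$. In particular, all forms are defined on $\cU_g$.

The algebra $\bigoplus_{k\ge0}E_k$ is of finite type over the noetherian stack $\cU_g$, since $\omega$ is relatively ample. We fix $N\ge3$ such that, on a smooth affine cover of $\cU_g$, this algebra has generators and relations in degrees at most $N$. Put
\[
G=\prod_{k=1}^N\GL_{r_k},\qquad P=\prod_{k=1}^N\Isom_{\cU_g}(E_k,\cO^{r_k}).
\]
Thus $P\to\cU_g$ is a $G$-torsor and $\cU_g=[P/G]$.

\begin{prop}\label{P:quasiaffine}
$P$ is a smooth irreducible quasi-affine variety.
\end{prop}

\begin{proof}
By Lemma~\ref{L:U} and the connectedness of $G$, only quasi-affineness needs proof. Let $P'=[P/\GG_m]$, where $\GG_m$ scales the frame of $E_k$ with weight $k$. A $T$-point of $P'$ consists of a family $\pi\colon C\to T$ in $\cU_g$, a line bundle $\cL$ isomorphic to $\omega_{C/T}$ locally on $T$, and frames of $R_k=\pi_*\cL^k$ for $1\le k\le N$. The multiplication tables define a morphism
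\[
P'\longrightarrow\bigoplus_{i+j\le N}\Hom(\CC^{r_i}\otimes\CC^{r_j},\CC^{r_{i+j}}).
\]

We claim that it is a monomorphism. By the choice of $N$, the algebra $R=\bigoplus_{k\ge0}\pi_*\cL^k$ is the quotient of $\Sym(R_1\oplus\dots\oplus R_N)$ by the relations $x\otimes y-xy$ of degree at most $N$. Indeed, this is so on a smooth cover of $\cU_g$, and both sides commute with base change. The tables therefore determine $R$. Since $\cL$ is relatively ample, they determine $(C,\cL)=(\Proj R,\cO(1))$ with its frames, up to a unique isomorphism. This proves the claim.

A monomorphism of finite type is representable, separated and quasi-finite, hence quasi-affine by Zariski's main theorem. So $P'$ is a quasi-affine scheme, and so is the $\GG_m$-torsor $P$ over it.
\end{proof}

\section{$\fS$-rings and $\alpha$-stability}\label{S:rings}

\subsection{Definition of $\fS$-rings}
Let $W$ be a finite-dimensional representation of $G$. Vector bundles $R_1,\dots,R_N$ of ranks $r_1,\dots,r_N$ determine an associated vector bundle $W(R)$.

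\begin{defn}[Operation]
An \emph{operation of type $W$} is a section $\tau\in H^0(\SM_g,W(E))$.
\end{defn}

By Lemma~\ref{L:U}, an operation of type $W$ is the same as a $G$-equivariant morphism $P\to W$. Let $\fS=\{\tau_1,\dots,\tau_s\}$ be a finite set of operations of types $W_1,\dots,W_s$. We always assume that $\fS$ contains the multiplications $E_i\otimes E_j\to E_{i+j}$ for $i+j\le N$. Let
\[
Z\subset W_1\oplus\dots\oplus W_s
\]
be the closure of the image of $P$. Its ideal consists of the polynomials that vanish on the operations of every framed stable curve. We call these polynomials the \emph{identities} of $\fS$. They include commutativity and associativity.

\begin{defn}[$\fS$-ring]\label{D:ring}
An \emph{$\fS$-ring} over a scheme $T$ consists of vector bundles $R_1,\dots,R_N$ of ranks $r_1,\dots,r_N$ and sections $\tau_i(R)\in H^0(T,W_i(R))$ which, in local frames, satisfy the identities of $\fS$. We denote the stack of $\fS$-rings by $\cR_g$.
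\end{defn}

By definition, $\cR_g=[Z/G]$. The ring $\cO(Z)$ is a finitely generated $G$-subalgebra of $A=H^0(P,\cO_P)$. We do not need $A$ itself to be finitely generated. A statement holds \emph{for sufficiently large $\fS$} if it holds whenever $\fS$ contains some fixed finite set.

\begin{lemma}\label{L:enlarge}
\begin{enumerate}
\item[]
\item Any finite subset of $A$ lies in $\cO(Z)$ for sufficiently large $\fS$.
\item If $f\in A$ and $P_f$ is affine, then for sufficiently large $\fS$ we have $f\in\cO(Z)$, and $P_f\to Z_f$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite subset of $A$ lies in a finite-dimensional subrepresentation $V\subset A$. Evaluation $P\to V^\vee$ is an operation, and $V\subset\cO(Z)$ as soon as it belongs to $\fS$. This gives (1). For (2), the algebra $\cO(P_f)=A_f$ is finitely generated. Apply (1) to $f$ and to the numerators of a set of generators.
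\end{proof}

\begin{prop}\label{P:embedding}
The stack $\cR_g$ is $\Theta$-reductive, $\mathsf{S}$-complete and of finite type. For sufficiently large $\fS$, the morphism $\cU_g\to\cR_g$ is an open immersion with dense image.
\end{prop}

\begin{proof}
The stack $[Z/G]$ has affine diagonal and the separated good moduli space $\Spec\cO(Z)^G$. So it is $\Theta$-reductive and $\mathsf{S}$-complete by \cite[Theorem A]{AHH}. By Proposition~\ref{P:quasiaffine}, $P$ is covered by finitely many affine opens $P_f$ with $f\in A$. Lemma~\ref{L:enlarge}(2) now shows that $P\to Z$ is an open immersion. Its image is dense by construction.
\end{proof}

\subsection{Definition of $\alpha$-stability}
Finite decreasing $\ZZ$-filtrations $F^\bullet R_k$ of the vector spaces $R_k$ induce a filtration of each $W(R)$.

\begin{defn}[$\alpha$-stability]
A \emph{filtration} of an $\fS$-ring $R$ over $\CC$ is a choice of filtrations $F^\bullet R_k$ such that $\tau_i(R)\in F^0W_i(R)$ for all $i$. Its weights are $w_k=\sum_a a\dim\gr^aR_k$. We say that $R$ is \emph{$\alpha$-semistable} if \eqref{E:stability} holds for every filtration of $R$.
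\end{defn}

For multiplication, the condition reads $F^aR_i\cdot F^bR_j\subset F^{a+b}R_{i+j}$. By the Rees construction, filtrations of $R$ correspond to morphisms $[\mathbb{A}^1/\GG_m]\to\cR_g$ sending $1$ to $R$. We extend $\delta$ and $L_\alpha$ to $\cR_g$ by \eqref{E:classes}, and regard them as rational characters of $G$. Then \eqref{E:stability} says that the weight of $L_\alpha$ is non-negative.

\begin{lemma}\label{L:HM}
A point $x\in Z$ is $\alpha$-semistable if and only if some form of level $\alpha$ belongs to $\cO(Z)$ and does not vanish at $x$.
\end{lemma}

\begin{proof}
Every choice of filtrations is split by a one-parameter subgroup $\rho$ of $G$ that acts with weight $a$ on $\gr^a$. The filtrations are compatible with the operations exactly when $\lim_{t\to0}\rho(t)x$ exists. Moreover,
\[
\langle L_\alpha,\rho\rangle=(2-\alpha)w_2-13(1-\alpha)w_1.
\]
We apply the Hilbert--Mumford criterion for affine varieties (\cite[\S2]{King}, \cite[Proposition 7.2]{ASW}). It says that this pairing is non-negative whenever the limit exists if and only if $f(x)\ne0$ for some semi-invariant $f\in\cO(Z)$ whose weight is a positive multiple of $L_\alpha$. The semi-invariants of such weights in $A$ are the forms of level $\alpha$.
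\end{proof}

\section{Good moduli spaces and weak properness}\label{S:gms}

From now on $\alpha_0$ is as in Theorem~\ref{T:main}, and $\alpha\in[\alpha_0,1]$ is rational.

\begin{lemma}\label{L:fg}
For sufficiently divisible $m$, the ring
\[
B=\bigoplus_{a,b\ge0}H^0\bigl(\SM_g,\,m(aL_{\alpha_0}+bL_1)\bigr)
\]
is finitely generated.
\end{lemma}

\begin{proof}
We work with $\QQ$-divisors on the coarse space $M=\M_g$. Since $g\ge4$, the only branch divisor of $\SM_g\to M$ is $\Delta_1$. Thus $L_0=K_M+\frac12\Delta_1$, and the pair $(M,\frac12\Delta_1)$ is klt. The class $L_1$ is ample \cite{Mum}.

We first write a positive multiple of $L_{\alpha_0}$ as $K_M+\Gamma+H$, with $(M,\Gamma)$ klt and $H$ ample. If $\alpha_0>0$, use $L_{\alpha_0}=(1-\alpha_0)L_0+\alpha_0L_1$. If $\alpha_0=0$, then $g\ge22$ and $L_0$ is big \cite{HM,EH,FJP}. Write $L_0\sim_\QQ H_0+D$ with $H_0$ ample and $D$ effective. For small $e>0$ we may then use
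\[
(1+e)L_0\sim_\QQ K_M+(\tfrac12\Delta_1+eD)+eH_0.
\]

For $t\gg0$ the class $H'=tL_1-(K_M+\Gamma+H)$ is ample. Choose general effective representatives of $H$ and $H'$, so that $(M,\Gamma+H+H')$ is klt. By \cite[Corollary 1.1.9]{BCHM}, finitely many klt adjoint divisors whose boundaries contain a common ample $\QQ$-divisor have a finitely generated multigraded section ring. Apply this to $K_M+\Gamma+H$ and $K_M+\Gamma+H+H'$. The ring $B$ is a Veronese subring of the result.
\end{proof}

The characters $L_{\alpha_0}$ and $L_1$ are linearly independent, so $B$ is a subring of $A$. By Lemmas~\ref{L:enlarge} and~\ref{L:fg}, we may and do assume that $\fS$ is large enough that $B\subset\cO(Z)$ and that Proposition~\ref{P:embedding} applies.

\begin{prop}\label{P:gms}
The $\alpha$-semistable locus $\cR_g(\alpha)\subset\cR_g$ is open and weakly proper, and $\M_g(\alpha)$ is its good moduli space. A curve $C\in\cU_g$ is $\alpha$-semistable if and only if some form of level $\alpha$ does not vanish at $C$.
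\end{prop}

\begin{proof}
For $n$ sufficiently divisible, the ring $B_\alpha=\bigoplus_{d\ge0}H^0(\SM_g,dnL_\alpha)$ is contained in $B$, hence in $\cO(Z)$. It consists of all semi-invariants of $A$ of weights $dnL_\alpha$, so it is also the ring of all such semi-invariants of $\cO(Z)$. In particular it is finitely generated.

By Lemma~\ref{L:HM}, the semistable locus in $Z$ is the union of the affine opens $Z_\eta$, where $\eta\in B_\alpha$ is homogeneous of positive degree. This proves openness and the last assertion. We have $\cO(Z_\eta)^G=(B_\alpha)_{(\eta)}$. The good moduli spaces $[Z_\eta/G]\to\Spec(B_\alpha)_{(\eta)}$ therefore glue to a good moduli space
\[
\phi_\alpha\colon\cR_g(\alpha)\to\Proj B_\alpha=\M_g(\alpha).
\]
The target is projective. A stack of finite type with a proper good moduli space is weakly proper by \cite[Proposition 2.17]{ASW}.
\end{proof}

In particular, $\cU_g(\alpha)=\cU_g\cap\cR_g(\alpha)$ does not depend on $\fS$. Since each operation restricts the filtrations to be tested, we also obtain a criterion that involves only the canonical ring.

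\begin{cor}\label{C:criterion}
Let $C\in\cU_g$. Suppose that \eqref{E:stability} holds for all multiplicative filtrations of $H^0(\omega_C),\dots,H^0(\omega_C^N)$ that satisfy
\[
w_k=w_1+\tbinom k2(w_2-w_1)\qquad(1\le k\le N).
\]
Then $C$ is not in the stable base locus of $K+\alpha\delta$.
\end{cor}

\begin{proof}
Add to $\fS$ the isomorphisms expressing the last relation of \eqref{E:classes}, together with their inverses. A filtration compatible with an isomorphism of lines and with its inverse gives both lines the same weight. So every filtration of the $\fS$-ring of $C$ satisfies the stated relations, and $C$ is $\alpha$-semistable.
\end{proof}

\section{Local variation of GIT}\label{S:vgit}

Choose homogeneous generators $\eta_1,\dots,\eta_l$ of $B$, of levels $\beta_1,\dots,\beta_l\in[\alpha_0,1]$. For a form $\eta\in\cO(Z)$, let $Z_\eta^+$ (resp.\ $Z_\eta^-$) be the locus in $Z_\eta$ where some semi-invariant of $\cO(Z_\eta)$ of weight a positive (resp.\ negative) multiple of $\delta$ does not vanish. These are the two GIT chambers of \cite[\S7.1]{ASW}.

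\begin{prop}\label{P:walls}
The stack $\cR_g(\alpha)$ is constant on each component of $[\alpha_0,1]\smallsetminus\{\beta_1,\dots,\beta_l\}$. Let $\alpha_c$ be one of the $\beta_i$, and let $\epsilon>0$ be small. For each sign with $\alpha_c\pm\epsilon\in[\alpha_0,1]$, we have $\cR_g(\alpha_c\pm\epsilon)\subset\cR_g(\alpha_c)$. For every form $\eta\in B$ of level $\alpha_c$,
\[
\cR_g(\alpha_c\pm\epsilon)\cap[Z_\eta/G]=[Z_\eta^\pm/G].
\]
\end{prop}

\begin{proof}
A point $x\in Z$ is $\alpha$-semistable exactly when some monomial of level $\alpha$ in the $\eta_i$ does not vanish at $x$. Equivalently, $\alpha$ lies in the convex hull of $\{\beta_i:\eta_i(x)\ne0\}$. This hull is empty or is a closed interval with endpoints among the $\beta_i$. The constancy and the inclusions follow.

Let $x\in Z_\eta$, and recall that $L_{\alpha_c\pm\epsilon}=L_{\alpha_c}\pm\epsilon\delta$. Suppose that a form $\sigma\in B$ of level $\alpha_c\pm\epsilon$ does not vanish at $x$. For suitable $a,b>0$, the weight of $\sigma^a/\eta^b$ is a positive multiple of $\pm\delta$, so $x\in Z^\pm_\eta$. Conversely, suppose that $f\in\cO(Z_\eta)$ has such a weight and that $f(x)\ne0$. For $b\gg0$, the function $f\eta^b$ lies in $\cO(Z)$ and is a form of level strictly between $\alpha_c$ and $\alpha_c\pm\epsilon$. Hence $x$ is $(\alpha_c\pm\epsilon)$-semistable.
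\end{proof}

\section{Comparison with stacks of curves}\label{S:comparison}

Put $Y=\M_g(\alpha)$. Let $Y^\circ\subset Y$ be the largest open subset over which $\cU_g(\alpha)\to Y$ is a good moduli space.

\begin{lemma}\label{L:purity}
Let $Y'\subset Y$ be open. Let $\cX$ be an open substack of $\cU_g(\alpha)\times_YY'$ whose complement contains no divisor. If $\cX\to Y'$ is a good moduli space, then $\cX=\cU_g(\alpha)\times_YY'$, and so $Y'\subset Y^\circ$.
\end{lemma}

\begin{proof}
We may assume that $Y'=Y_\eta$ for a form $\eta$. The preimage of $\cX$ in $P_\eta$ is affine over $\cX$. It is therefore a cohomologically affine scheme, and is affine by Serre's criterion. The complement of a dense affine open subset of a variety is empty or of pure codimension one. By hypothesis it must be empty.
\end{proof}

\begin{prop}\label{P:comparison}
For sufficiently large $\fS$, the following hold for all $\alpha$.
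\begin{enumerate}
\item $\phi_\alpha^{-1}(y)\subset\cU_g$ if and only if $y\in Y^\circ$.
\item If $L_\alpha$ is big, then $Y\smallsetminus Y^\circ$ has codimension at least two.
\item If $\alpha>2/3-\epsilon$, then $\cR_g(\alpha)$ is the stack of $\alpha$-stable curves of \cite{AFSW}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Cover $Y^\circ$ by finitely many opens $Y_\eta$. As in Lemma~\ref{L:purity}, each $P_\eta$ is affine. By Lemma~\ref{L:enlarge}(2), we have $P_\eta=Z_\eta$ for sufficiently large $\fS$, and hence $\phi_\alpha^{-1}(Y^\circ)\subset\cU_g$. By Propositions~\ref{P:gms} and~\ref{P:walls}, only finitely many morphisms $\cU_g(\alpha)\to Y$ occur as $\alpha$ varies. So one choice of $\fS$ works for all $\alpha$.

Conversely, suppose that $\phi_\alpha^{-1}(y)\subset\cU_g$. Since $\phi_\alpha$ is closed, the stacks $\cR_g(\alpha)$ and $\cU_g(\alpha)$ agree over a neighborhood of $y$. Thus $y\in Y^\circ$.

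(2) The variety $Y$ is a log canonical model, so $\M_g\dashrightarrow Y$ is a birational contraction and the pushforward of $L_\alpha$ is ample. Hence there is an open $Y'\subset Y$, with complement of codimension at least two, that is identified with an open subset of $\M_g$ disjoint from the stable base locus. Let $\cX\subset\SM_g$ be its preimage. Then $\cX\to Y'$ is a good moduli space. Only finitely many prime divisors of $\cU_g(\alpha)$ are disjoint from $\cX$. By Lemma~\ref{L:U} they come from divisors on $\M_g$, and these are contracted in $Y$. Remove the closures of their images from $Y'$ and apply Lemma~\ref{L:purity}.

(3) Let $\cX\subset\cU_g$ be the open substack of $\alpha$-stable curves. By \cite{AFSW,AFS2,AFS3}, the forms of level $\alpha$ have no common zero on $\cX$ and define a good moduli space $\cX\to Y$. In particular $\cX\subset\cU_g(\alpha)$. The stack $\cX$ meets every prime divisor of $\cU_g$, except for $\Delta_1$ when $\alpha<9/11$. In that case $\Delta_1$ is swept out by pencils of elliptic tails, on which $L_\alpha$ has degree $11\alpha-9<0$. So $\Delta_1$ does not meet $\cU_g(\alpha)$. Lemma~\ref{L:purity} gives $\cX=\cU_g(\alpha)$ and $Y^\circ=Y$, and we conclude by (1).
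\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Closed points that are not curves}\label{S:closed}

In this section we prove Theorem~\ref{T:nogo}. The hyperplane sections of a K3 surface all map to one point of $\M_g(\alpha)$, and the high pluricanonical bundles of this family are simple. This forces the stabilizer of the corresponding closed point of $\cX$ to act irreducibly in all high degrees, which cannot happen for a curve of genus $g$.

Let $S$ be a K3 surface with $\Pic S=\ZZ H$, where $H$ is ample and $H^2=2g-2$. Then $H$ is very ample, and all members of $|H|=\PP^g$ are integral. Put $S_n=H^0(S,nH)$. For $n\ge2$, define a vector bundle $Q_n$ on $|H|$ by
\[
0\to S_{n-1}\otimes\cO(-1)\to S_n\otimes\cO\to Q_n\to0.
\]
Since $H^1(S,(n-1)H)=0$, its fiber at a curve $C$ is $H^0(C,nH)$.

\begin{lemma}\label{L:simple}
For $n\gg0$, every endomorphism of $Q_n$ is a scalar.
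\end{lemma}

\begin{proof}
Take $n$ such that $\Sym^nS_1\to S_n$ is surjective. An endomorphism of $Q_n$ induces an endomorphism $u$ of $H^0(Q_n)=S_n$, and is determined by it. For each nonzero $v\in S_1$, the map $u$ preserves $vS_{n-1}$, which is the kernel of evaluation at $[v]$.

For $p\in S$, the hyperplane of sections in $S_n$ that vanish at $p$ equals $\sum_{v(p)=0}vS_{n-1}$. So $u$ preserves it, and evaluation at $p$ is an eigenvector of $u^\vee$. As $S$ is irreducible, all these functionals lie in a single eigenspace. They span $S_n^\vee$, so $u$ is a scalar.
\end{proof}

Let $U\subset|H|$ be the open set of stable curves. Its complement has codimension at least two, since a general pencil is a Lefschetz pencil.

\begin{lemma}\label{L:contracted}
Let $g$ and $\alpha$ be as in Theorem~\ref{T:nogo}. Then $U$ maps into $\SM_g^{\,\circ}$, and its image in $\M_g(\alpha)$ is a point.
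\end{lemma}

\begin{proof}
On a Lefschetz pencil in $|H|$, the degrees of $\lambda_1$ and $\delta$ are $g+1$ and $6g+18$. Hence $L_\alpha=13\lambda_1-(2-\alpha)\delta$ has degree zero, and its integral multiples are trivial on $U$. Since $\cO(U)=\CC$, every form of level $\alpha$ restricts to a constant on $U$. It remains to find a form whose restriction is not zero.

Since $g+1$ is composite, there is an effective Brill--Noether divisor on $\SM_g$. Its smooth members carry a linear series with Brill--Noether number $-1$, and its class is a positive multiple of
\[
(g+3)\lambda_1-\frac{g+1}{6}\,\delta_0-\sum_{i\ge1}i(g-i)\delta_i
\]
by \cite[Theorem 1]{EH}. After adding an effective combination of the $\delta_i$ with $i\ge1$, this becomes a positive multiple of $L_\alpha$. By Lazarsfeld's theorem \cite{Laz}, a smooth member of $|H|$ has no linear series with negative Brill--Noether number. So the resulting form does not vanish on $U$.
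\end{proof}

\begin{lemma}\label{L:reducible}
Let an algebraic group act on a projective scheme $X$ of dimension one with $\chi(\cO_X)<0$, and let $\cL$ be a linearized ample line bundle. Then $H^0(X,\cL^k)$ is a reducible representation for all $k\gg0$.
\end{lemma}

\begin{proof}
It suffices to find a nonempty invariant closed subscheme $\Sigma\ne X$. For then $H^0(I_\Sigma\otimes\cL^k)$ is a nonzero proper subrepresentation when $k\gg0$. If $X$ is not reduced, take $X_{\mathrm{red}}$. If $X$ is reduced and singular, take its singular locus. If $X$ is smooth, it has a component of genus at least two. The identity component of the group acts trivially there, and we take the finite orbit of one of its points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nogo}]
Suppose that $\pi\colon X\to\cX$ is such a family, with relatively ample line bundle $\cL$. For $k\gg0$, the sheaf $F_k=\pi_*\cL^k$ is locally free and commutes with base change.

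The incidence variety in $S\times|H|$ is a projective bundle over $S$. So the pullback of $\cL$ to the universal curve over $U$ is the restriction of $\cO_S(mH)\boxtimes\cO(t)$, for some $m>0$ and $t\in\ZZ$. Therefore $F_k$ pulls back to $Q_{mk}(kt)|_U$. By Lemma~\ref{L:simple} and Hartogs' theorem, this bundle has only scalar endomorphisms when $k\gg0$.

Let $y\in\M_g(\alpha)$ be the image of $U$, as in Lemma~\ref{L:contracted}. The fiber $\phi^{-1}(y)$ has a unique closed point $z$, and its stabilizer $G_z$ is linearly reductive \cite{Alp}. Every point of the fiber specializes to $z$. By flatness, $X_z$ has dimension one and $\chi(\cO_{X_z})=1-g$. Fix $k\gg0$. By Lemma~\ref{L:reducible} and complete reducibility, $F_k|_z$ has a $G_z$-invariant idempotent $e\ne0,1$.

Let $Y'$ be an affine neighborhood of $y$. The residual gerbe $BG_z$ is closed in $\phi^{-1}(Y')$, and $\phi_*$ is exact. So $e$ lifts to an endomorphism $\tilde e$ of $F_k$ over $\phi^{-1}(Y')$. The coefficients of the characteristic polynomial of $\tilde e$ are functions on $Y'$, hence are constant along $\phi^{-1}(y)$. The pullback of $\tilde e$ to $U$ thus has both $0$ and $1$ as eigenvalues. It is not a scalar, which is a contradiction.
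\end{proof}

\begin{remark}
Theorem~\ref{T:nogo} shows that an ambient stack must contain objects other than curves. It must also omit some Gorenstein curves, which is why we started from $\cU_g$. The following degeneration is an instance of a construction of Chen and Yu, recalled in \cite{TV}.

Let $R$ be the canonical ring of a smooth non-hyperelliptic curve, and let $x\in R_1$ have simple zeros. The $x$-adic filtration has associated graded ring $(R/xR)[x]$. This ring is reduced and Gorenstein with $a$-invariant one, so it defines a canonically polarized Gorenstein curve. The resulting test configuration induces on $H^0(\omega^k)$ the $x$-adic filtration shifted by $tk$, for some integer $t$. With $r_0=1$, this gives
\[
w_k=r_0+\dots+r_{k-1}+tkr_k.
\]
The relation $\lambda_3=3\lambda_2-2\lambda_1$ holds for families of Gorenstein curves \cite[\S2.2]{TV}, and it forces $t=1$. So $w_1=g+1$, $w_2=7g-5$, and $2w_2-13w_1=g-23$. In genus $22$, the general curve is therefore unstable for $K$ among reduced Gorenstein curves, although $\M_{22}$ is of general type.
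\end{remark}

\begin{thebibliography}{AFSW}

\bibitem[Alp]{Alp} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).

\bibitem[AFS1]{AFS1} J.~Alper, M.~Fedorchuk, D.~I.~Smyth, \emph{Singularities with $\GG_m$-action and the log minimal model program for $\SM_g$}, J. Reine Angew. Math. 721 (2016).

\bibitem[AFS2]{AFS2} J.~Alper, M.~Fedorchuk, D.~I.~Smyth, \emph{Second flip in the Hassett--Keel program: existence of good moduli spaces}, Compos. Math. 153 (2017).

\bibitem[AFS3]{AFS3} J.~Alper, M.~Fedorchuk, D.~I.~Smyth, \emph{Second flip in the Hassett--Keel program: projectivity}, Int. Math. Res. Not. (2017).

\bibitem[AFSW]{AFSW} J.~Alper, M.~Fedorchuk, D.~I.~Smyth, F.~van der Wyck, \emph{Second flip in the Hassett--Keel program: a local description}, Compos. Math. 153 (2017).

\bibitem[AHL]{AHL} J.~Alper, D.~Halpern-Leistner, \emph{The intrinsic approach to moduli theory}, arXiv:2603.21412.

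\bibitem[AHH]{AHH} J.~Alper, D.~Halpern-Leistner, J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).

\bibitem[ASW]{ASW} J.~Alper, D.~I.~Smyth, F.~van der Wyck, \emph{Weakly proper moduli stacks of curves}, arXiv:1012.0538.

\bibitem[ADLW]{ADLW} K.~Ascher, K.~DeVleming, Y.~Liu, X.~Wang, \emph{Hassett--Keel program in genus four}, arXiv:2504.20312.

\bibitem[BN]{BN} K.~Behrend, B.~Noohi, \emph{Moduli of non-commutative polarized schemes}, Math. Ann. 371 (2018).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[EH]{EH} D.~Eisenbud, J.~Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\ge23$}, Invent. Math. 90 (1987).

\bibitem[FJP]{FJP} G.~Farkas, D.~Jensen, S.~Payne, \emph{The Kodaira dimensions of $\SM_{22}$ and $\SM_{23}$}, arXiv:2005.00622.

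\bibitem[HM]{HM} J.~Harris, D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

\bibitem[Has]{Has} B.~Hassett, \emph{Classical and minimal models of the moduli space of curves of genus two}, Progr. Math. 235, Birkh\"auser, 2005.

\bibitem[HH1]{HH1} B.~Hassett, D.~Hyeon, \emph{Log canonical models for the moduli space of curves: the first divisorial contraction}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[HH2]{HH2} B.~Hassett, D.~Hyeon, \emph{Log minimal model program for the moduli space of stable curves: the first flip}, Ann. of Math. 177 (2013).

\bibitem[HK]{HK} Y.~Hu, S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).

\bibitem[Kin]{King} A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986).

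\bibitem[Loo]{Loo} E.~Looijenga, \emph{Isolated singular points on complete intersections}, London Math. Soc. Lecture Note Ser. 77, 1984.

\bibitem[Mum]{Mum} D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977).

\bibitem[TV]{TV} L.~Tasin, F.~Viviani, \emph{The Hassett--Keel program via $\Theta$-stability}, arXiv:2608.14099.

\bibitem[Tot]{Tot} B.~Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. 577 (2004).

\end{thebibliography}

\end{document}
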